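\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\hu}{\hat{\mathbf{u}}}
\newcommand{\hv}{\hat{\mathbf{v}}}
\newcommand{\hw}{\hat{\mathbf{w}}}
\newcommand{\hh}{\hat{\mathbf{h}}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{A short proof of wavepacket preservation\\ under nonlinear evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
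\maketitle

\begin{abstract}
We consider semilinear dispersive systems in $\R^d$ whose linear part carries a large factor $1/\varrho$ and whose initial data are finite sums of wavepackets. A theorem of Babin and Figotin states that such a sum keeps its wavevectors and band numbers if their set is resonance invariant. We give a proof that consists of one integration by parts and one Gronwall estimate, with no auxiliary system and no approximate solution. It rests on the observation that the distance from a mode to the spectrum of the wavepackets is subadditive under nearly resonant interactions. The proof also determines the spectral width of the solution. The initial cutoff radius $\beta^{1-\epsilon}$ has to be enlarged by a factor of order $\ln(1/\beta)$. An explicit solution shows that this factor is optimal, so that the original statement is false if the radius is kept unchanged.
\end{abstract}

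\section{Introduction}

A narrow-band pulse in a dispersive nonlinear medium, such as light in a photonic crystal, is coupled to a continuum of other modes. This paper concerns the reason why a pulse, or a finite system of pulses, nevertheless keeps its spectral composition. We work with the model of Babin and Figotin \cite{BF},
\begin{equation}\label{pde}
\partial_\tau\mathbf U=-\frac{\ii}{\varrho}\bL(-\ii\nabla)\mathbf U+\mathbf F(\mathbf U),\qquad
\mathbf U|_{\tau=0}=\mathbf h,
\end{equation}
in which (i) $\mathbf U(\mathbf x,\tau)\in\C^{2J}$ and $\mathbf x\in\R^d$; (ii) the symbol $\bL(\bk)$ is Hermitian; (iii) $\mathbf F$ is a translation invariant polynomial, possibly nonlocal, with no constant or linear terms; (iv) $\varrho>0$ is small. The eigenvalues of $\bL(\bk)$ are denoted by $\omega_{n,\zeta}(\bk)$, where $n=1,\dots,J$ and $\zeta=\pm$. The corresponding unit eigenvectors and orthogonal projections are $\mathbf g_{n,\zeta}(\bk)$ and $\Pi_{n,\zeta}(\bk)$. The conditions of Section~\ref{s:cond}, all taken from \cite{BF}, are in force throughout.

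We write the Fourier transform $\hat{\mathbf U}(\bk)=\int\mathbf U(\mathbf x)\ee^{-\ii\bk\cdot\mathbf x}\dd\mathbf x$ as $\hat{\mathbf U}=\ee^{-\ii\tau\bL/\varrho}\hu$. The \emph{slow variable} $\hu$ solves
\begin{equation}\label{int}
\hu=\hh+\mathcal F(\hu),\qquad
\mathcal F(\hu)(\tau)=\int_0^\tau\ee^{\ii t\bL/\varrho}\hat F\bigl(\ee^{-\ii t\bL/\varrho}\hu(t)\bigr)\dd t .
\end{equation}
Solutions are taken in $E=C([0,\tau_*],L^1)$, where $L^1=L^1(\R^d,\C^{2J})$. Let $\Psi(\bk;\bk_*,r)$ be the indicator function of the ball $|\bk-\bk_*|\le r$. The next two definitions are those of \cite[Definitions 1, 2]{BF}. All numbered references to that paper are to its arXiv version.

\begin{definition}[wavepacket]\label{d:wp}
Let $0<\epsilon<1$ and $s>0$. A family $\hh(\beta)$, bounded in $L^1$ for small $\beta>0$, is a \emph{wavepacket} with $nk$-pair $(n,\bk_*)$, parameter $\epsilon$ and regularity degree $s$ if, for small $\beta$,
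\[
\hh=\hh_++\hh_-+\hat D,\qquad
\hh_\zeta=\Psi(\cdot\,;\zeta\bk_*,\beta^{1-\epsilon})\Pi_{n,\zeta}\hh_\zeta,\qquad
\|\hat D\|_{L^1}\le C\beta^s .
\]
We call $\hh_++\hh_-$ the main part and $\hat D$ the tail.
\end{definition}

\begin{definition}[multi-wavepacket]
Let $S=\{(n_l,\bk_{*l}):l=1,\dots,N\}$ consist of $N$ distinct pairs. A \emph{multi-wavepacket} with $nk$-spectrum $S$, parameter $\epsilon$ and regularity degree $s$ is a sum $\hh=\sum_l\hh_l$, where $\hh_l$ is a wavepacket with $nk$-pair $(n_l,\bk_{*l})$, parameter $\epsilon$ and regularity degree $s$.
\end{definition}

The part of a function that lies near $S$ is extracted by the multipliers
\begin{equation}\label{P}
P_{l,r}=\sum_{\zeta=\pm}\Psi(\cdot\,;\zeta\bk_{*l},r)\Pi_{n_l,\zeta},\qquad P_r=\sum_{l=1}^NP_{l,r}.
\end{equation}
The essential hypothesis is that $S$ is \emph{resonance invariant}: modes of $S$ cannot resonantly generate a mode outside $S$ (Definition~\ref{d:res}). Resonances within $S$, such as harmonic generation, are allowed.

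\begin{theorem}[multi-wavepacket preservation]\label{t:pres}
Let $\hh$ be a multi-wavepacket with resonance invariant $nk$-spectrum $S$, parameter $\epsilon$ and regularity degree $s$. Let $\varrho=\rho(\beta)$, where $0<\rho(\beta)\le C\beta^s$. Then \eqref{int} has a unique solution on an interval $[0,\tau_*]$ whose length, for a given equation, depends only on a bound for $\sum_l\|\hh_l\|_{L^1}$.

For every $\epsilon'\in(\epsilon,1)$ and every $\tau\in[0,\tau_*]$, the function $\hu(\tau)$ is a multi-wavepacket with $nk$-spectrum $S$, regularity degree $s$ and parameter $\epsilon'$. Its decomposition into wavepackets is unique up to $O(\beta^s)$ in $L^1$. The same is true on any longer interval $[0,\tau_*]$ on which the solutions exist and are bounded in $L^1$ uniformly in $\beta$.
\end{theorem}

This is a consequence of the following theorem, in which $\varrho$ and $\beta$ are independent. The radius $r_0>0$, fixed in Lemma~\ref{l:sub}, depends only on the equation and on $S$.

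\begin{theorem}[multi-wavepacket approximation]\label{t:appr}
Let $\hh$ be as in Theorem~\ref{t:pres}, and let $\hu$ solve \eqref{int} with $\|\hu\|_E\le R$. There are constants $C_1,C_2,\mu>0$ such that, for all small $\beta$ and all $\varrho>0$,
\begin{equation}\label{appr}
\sup_{0\le\tau\le\tau_*}\Bigl\|\hu(\tau)-\sum_{l=1}^NP_{l,r}\hu(\tau)\Bigr\|_{L^1}\le C_1\varrho+C_2\beta^s
\end{equation}
whenever
\begin{equation}\label{radius}
\frac{s}{\mu}\,\beta^{1-\epsilon}\ln\frac1\beta\le r<r_0 .
\end{equation}
The constants do not depend on $\beta,\varrho,r$, and $C_1,\mu$ do not depend on $\epsilon,s$ either. In particular, \eqref{appr} holds for small $\beta$ with $r=\beta^{1-\epsilon'}$, for any $\epsilon'\in(\epsilon,1)$. Each $P_{l,r}\hu(\tau)$ is then a wavepacket with $nk$-pair $(n_l,\bk_{*l})$, parameter $\epsilon'$ and zero tail.
\end{theorem}

Theorems~\ref{t:pres} and~\ref{t:appr} are Theorems 3, 5 and 6 of \cite{BF}, \emph{with one amendment, which cannot be avoided}. In \cite[Theorem 5]{BF} the bound \eqref{appr} is asserted for $r=\beta^{1-\epsilon}$, with the same $\epsilon$ as in the initial data. That assertion is false. Proposition~\ref{p:ex} gives a counterexample and shows that the lower bound in \eqref{radius} is optimal up to a constant factor.

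The statements of \cite[Theorems 3, 6]{BF} do not mention $\epsilon$. By Theorem~\ref{t:pres} they hold as written if a wavepacket is required to satisfy Definition~\ref{d:wp} for some $\epsilon$, and also if it is required to do so for every $\epsilon$. They fail if $\epsilon$ is frozen. For data given by envelopes, as in \cite[Theorem 7]{BF}, no amendment is needed at all.

\begin{corollary}[wavepackets with envelopes]\label{c:env}
Suppose in addition that, for $|\bk-\zeta\bk_{*l}|\le\beta^{1-\epsilon}$,
\[
\hh_{l,\zeta}(\bk)=\beta^{-d}\hat H_{l,\zeta}\bigl(\beta^{-1}(\bk-\zeta\bk_{*l})\bigr)\mathbf g_{n_l,\zeta}(\bk),
\]
where $\int(1+|\mathbf z|)^a|\hat H_{l,\zeta}(\mathbf z)|\dd\mathbf z$ is bounded uniformly in $\beta$ for some $a>s/\epsilon$. Then Theorems~\ref{t:pres} and~\ref{t:appr} hold with $\epsilon'=\epsilon$.
\end{corollary}

All these statements follow from one inequality, valid for arbitrary integrable data.

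\begin{theorem}[tail estimate]\label{t:tail}
Let $S$ be resonance invariant, and let $\hu$ solve \eqref{int} with $\|\hu\|_E\le R$. There are $C_1,\mu>0$, depending only on $\bL$, $\mathbf F$, $S$, $R$ and $\tau_*$, such that for all $\varrho>0$ and $\delta,r\in(0,r_0)$
\begin{equation}\label{tail}
\|(1-P_r)\hu\|_E\le C_1\Bigl(\varrho+\|(1-P_\delta)\hh\|_{L^1}+\ee^{-\mu r/\delta}\Bigr).
\end{equation}
\end{theorem}

The argument in \cite[Section 6]{BF} introduces a \emph{wavepacket interaction system} of $2N$ equations with cutoffs. It proves that this system is solvable, estimates the residual of its solution in \eqref{int} by a case analysis, and concludes by stability. The sequel \cite{BF2} quotes the resulting theorems and builds on the same system, and we know of no other proof. Here we estimate a single weighted norm of $\hu$ itself. The weight grows exponentially with the distance from $S$, so nearly resonant interactions respect it. It is truncated at a height of at most $1/\varrho$, so the remaining interactions, which are $O(\varrho)$, are harmless.

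The tools have a long history. Integration by parts in nonresonant terms is the classical averaging device \cite{BM}, and our Lemma~\ref{l:parts} is a version of \cite[Lemma 36]{BF} without cutoffs. The $L^1$ Fourier norm is used in nonlinear geometric optics in \cite{JMR,CL,CDS}. The closest earlier argument we know is that of Colin and Lannes \cite[Lemma 3]{CL}. They combine integration by parts with Gronwall's inequality to show that the envelope of one wave stays in its band, under a global gap condition and without localization in $\bk$. Concentration of Fourier transforms in clusters was studied for dissipative problems by Eckhaus \cite{Eck}. Exponential Fourier weights are standard in the theory of analytic regularity \cite{FT,GT}, and their truncation is familiar from Agmon's method \cite{Ag}. What we add is the subadditivity in Lemma~\ref{l:sub} and the weight adapted to it. The envelope approximations of \cite[Section 7]{BF} are not treated here.

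Section~\ref{s:ex} contains the counterexample and is not used in the proofs. Section~\ref{s:cond} lists the hypotheses and establishes subadditivity. Section~\ref{s:int} puts \eqref{int} in modal form and bounds the nonresonant terms. The theorems are proved in Section~\ref{s:proof}.

\section{Preliminary discussion and an example}\label{s:ex}

The sum of $m$ balls of radius $\delta$ is a ball of radius $m\delta$. A resonant term of degree $m$ therefore reaches the annulus $\delta<|\bk-\bk_{*l}|\le m\delta$, where no oscillation need make it small. This annulus is overlooked in the proof of \cite[Theorem 35]{BF}, at the point where the terms containing $\Psi_\infty$ are said to vanish unless the output wavevector lies outside the spectrum.

The effect can be computed exactly. Take $d=J=1$ and
\begin{equation}\label{model}
\partial_\tau U_\pm=\mp\frac{\ii}{\varrho}U_\pm+U_\pm^2U_\mp,\qquad S=\{(1,k_*)\},\quad k_*\ne0 .
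\end{equation}
Here $\omega_{1,\pm}=\pm1$, there are no band-crossing points, and the conditions of Section~\ref{s:cond} hold. The resonance equation \eqref{reseq} reads $\zeta=\zeta_1+\zeta_2+\zeta_3$. It forces $\zeta\varkappa=k_*$, so $S$ is resonance invariant.

Let $f$ be a smooth probability density supported in $[1/2,1]$, and put
\begin{equation}\label{data}
\Phi(x)=\int f(z)\ee^{\ii zx}\dd z,\qquad h_\pm(x)=\Phi(\delta x)\ee^{\pm\ii k_*x},\qquad\delta=\beta^{1-\epsilon}.
\end{equation}
Then $\hat h_\pm(k)=2\pi\delta^{-1}f((k\mp k_*)/\delta)$. Thus $\hh$ is a wavepacket with parameter $\epsilon$ and zero tail, and it has every regularity degree $s$.

\begin{proposition}[spectral broadening]\label{p:ex}
For all $\varrho,r>0$ and $0<\tau<1/2$, the solution of \eqref{model}, \eqref{data} satisfies
\[
\|(1-P_r)\hu(\tau)\|_{L^1}\ge2\pi\,\tau^{\lceil r/\delta\rceil}.
\]
\end{proposition}

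\begin{proof}
The solution is $U_\pm=\ee^{\pm\ii(k_*x-\tau/\varrho)}V(\delta x,\tau)$, where $\partial_\tau V=V^3$ and $V|_{\tau=0}=\Phi$. Hence $V=\Phi(1-2\tau\Phi^2)^{-1/2}$, and the binomial series gives
\[
\hat u_+(k,\tau)=\frac{2\pi}{\delta}\sum_{j\ge0}\binom{2j}{j}\Bigl(\frac\tau2\Bigr)^jf^{*(2j+1)}\Bigl(\frac{k-k_*}{\delta}\Bigr),
\]
with convergence in $L^1$. All terms are nonnegative, and the convolution power $f^{*(2j+1)}$ is a probability density supported in $[j+\frac12,2j+1]$. The term with $j=\lceil r/\delta\rceil$ therefore lies entirely in $|k-k_*|>r$. Its integral is at least $2\pi\tau^j$, because $\binom{2j}{j}\ge2^j$.
\end{proof}

Take $\varrho=\beta^s$ and fix any small $\tau>0$. For $r=\beta^{1-\epsilon}$ the left side of \eqref{appr} is at least $2\pi\tau$, whereas the right side tends to zero. In particular, $\hu(\tau)$ is not a wavepacket with the pair $(1,k_*)$ and the original parameter $\epsilon$. More generally, \eqref{appr} can hold only if
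\[
r\ge\beta^{1-\epsilon}\Bigl(\frac{s\ln(1/\beta)}{\ln(1/\tau)}-O(1)\Bigr),
\]
which matches \eqref{radius}.

\section{Conditions and definitions}\label{s:cond}

We list those standing assumptions of \cite{BF} that the proof uses. The smoothness and growth conditions imposed there are not needed.

\subsection{Linear part}

\begin{condition}[linear part]
There is a closed set $\sigma_{bc}\subset\R^d$ of measure zero, the set of band-crossing points, outside which the eigenvalues $\omega_{n,\zeta}$ are simple and the $\omega_{n,\zeta}$ and $\Pi_{n,\zeta}$ are continuous. Moreover,
\begin{equation}\label{sym}
\omega_{n,\zeta}(\bk)=\zeta\omega_{n,+}(\zeta\bk).
\end{equation}
\end{condition}

A \emph{mode} is a triple $p=(n,\zeta,\bk)$, and $(n,\zeta)$ is its \emph{branch}. We write $\bk(p)=\bk$, $\omega(p)=\omega_{n,\zeta}(\bk)$ and $\Pi(p)=\Pi_{n,\zeta}(\bk)$. The set $X$ of all modes consists of $2J$ copies of $\R^d$ and carries the Lebesgue measure $\mathrm dp$. We put $\dist(p,q)=|\bk(p)-\bk(q)|$ for modes on the same branch, and $\dist(p,q)=\infty$ otherwise.

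For $\hv\in L^1$ let $v(p)=\Pi(p)\hv(\bk(p))$. At each $\bk$ these $2J$ vectors are orthogonal and add up to $\hv(\bk)$. Hence
\begin{equation}\label{norms}
\|\hv\|_{L^1}\le\int_X|v(p)|\dd p\le\sqrt{2J}\,\|\hv\|_{L^1}.
\end{equation}

\subsection{Nonlinear part}

\begin{condition}[nonlinearity]
For a finite set $\mathfrak M_F\subset\{2,3,\dots\}$,
\[
\hat F(\hv)(\bk)=\sum_{m\in\mathfrak M_F}\int\chi^{(m)}(\bk,\bk_1,\dots,\bk_m)\bigl[\hv(\bk_1),\dots,\hv(\bk_m)\bigr]\dd\bk_1\cdots\mathrm d\bk_{m-1},
\]
where $\bk_m=\bk-\bk_1-\dots-\bk_{m-1}$. The $\chi^{(m)}$ are measurable families of $m$-linear maps of norm at most $C_\chi$. (Powers of $2\pi$ are included in $\chi^{(m)}$.)
\end{condition}

Put $G(x)=C_\chi\sum_{m\in\mathfrak M_F}x^m$. By Fubini's theorem and multilinearity, for $\hv,\hw$ in the ball of radius $R$ in $L^1$,
\begin{equation}\label{lip}
\|\hat F(\hv)\|_{L^1}\le G(R),\qquad\|\hat F(\hv)-\hat F(\hw)\|_{L^1}\le G'(R)\|\hv-\hw\|_{L^1}.
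\end{equation}

An \emph{interaction} is a string of modes $\xi=(p;p_1,\dots,p_m)$ with $m\in\mathfrak M_F$ and $\bk(p)=\sum_j\bk(p_j)$. We call $p$ its output and $p_1,\dots,p_m$ its inputs. Its \emph{phase} is
\[
\phi(\xi)=\omega(p)-\sum_{j=1}^m\omega(p_j).
\]

\subsection{Resonance invariant $nk$-spectrum}

Consider all the vectors
\[
\varkappa=\sum_{j=1}^m\zeta_j\bk_{*l_j},\qquad m\in\mathfrak M_F,\quad\zeta_j=\pm,\quad1\le l_j\le N .
\]
As in \cite[Sections 3.3 and 6]{BF}, we assume that neither these vectors nor the $\bk_{*l}$ belong to $\sigma_{bc}$.

\begin{definition}[resonance invariance, {\cite[Definition 18]{BF}}]\label{d:res}
The spectrum $S$ is \emph{resonance invariant} if, for every such sum $\varkappa$ and every branch $(n,\zeta)$, the equality
\begin{equation}\label{reseq}
\zeta\omega_{n,+}(\zeta\varkappa)=\sum_{j=1}^m\zeta_j\omega_{n_{l_j},+}(\bk_{*l_j})
\end{equation}
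implies $(n,\zeta\varkappa)\in S$.
\end{definition}

Let $\tilde S$ be the set of the $2N$ distinct modes $(n_l,\zeta,\zeta\bk_{*l})$. By \eqref{sym}, the definition says that \emph{an interaction with inputs in $\tilde S$ and zero phase has its output in $\tilde S$}. By \eqref{sym} and the assumption above, $\omega$ is continuous at the points of $\tilde S$ and at the outputs of all interactions with inputs in $\tilde S$.

\begin{lemma}[subadditivity]\label{l:sub}
Let $S$ be resonance invariant. There are $c,r_0>0$ such that the function $D(p)=\min\{\dist(p,\tilde S),r_0\}$ satisfies
\begin{equation}\label{sub}
D(p)\le\sum_{j=1}^mD(p_j)
\end{equation}
for every interaction $\xi=(p;p_1,\dots,p_m)$ with $|\phi(\xi)|<c$.
\end{lemma}

\begin{proof}
There are finitely many interactions $(q;q_1,\dots,q_m)$ with all $q_j\in\tilde S$ and $q\notin\tilde S$, and their phases are nonzero. By continuity there are $c>0$ and an arbitrarily small $r_0>0$ with the following property: $|\phi(\xi)|\ge c$ whenever, for one of these interactions, $p$ is on the branch of $q$ and $\dist(p_j,q_j)<r_0$ for all $j$.

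Now let $|\phi(\xi)|<c$. If some $D(p_j)$ equals $r_0$, then \eqref{sub} is trivial. Otherwise choose $q_j\in\tilde S$ with $\dist(p_j,q_j)=D(p_j)<r_0$, and let $q$ be the mode on the branch of $p$ with $\bk(q)=\sum_j\bk(q_j)$. The choice of $c$ and $r_0$ forces $q\in\tilde S$. Hence $D(p)\le|\bk(p)-\bk(q)|\le\sum_jD(p_j)$.
\end{proof}

We fix $r_0$ so small that distinct points of $\tilde S$ are more than $2r_0$ apart. For $r<r_0$ the multipliers $P_{l,r}$ are then mutually orthogonal projections at each $\bk$. The multiplier $1-P_r$ keeps exactly the modes with $D(p)>r$.

\section{Integrated evolution equation}\label{s:int}

The operators $\ee^{\ii t\bL/\varrho}$ are isometries of $L^1$, strongly continuous in $t$. Suppose that $\|\hh\|_{L^1}\le R/2$ and $\tau_*G'(R)\le1/2$. By \eqref{lip}, the map $\hu\mapsto\hh+\mathcal F(\hu)$ is then a contraction of the ball of radius $R$ in $E$. So \eqref{int} has a solution in this ball, on an interval independent of $\varrho$. It is unique in $E$ by \eqref{lip} and Gronwall's inequality.

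From now on $\tau_*$ is arbitrary and $\hu$ is any solution with $\|\hu\|_E\le R$. By \eqref{int} and \eqref{lip}, $\hu\in C^1([0,\tau_*],L^1)$ and $\|\partial_\tau\hu\|_E\le G(R)$. Thus \eqref{norms} gives
\begin{equation}\label{A}
\int_X|u(p,\tau)|\dd p\le A:=\sqrt{2J}\,R,\qquad
\int_X|\partial_\tau u(p,\tau)|\dd p\le A_1:=\sqrt{2J}\,G(R).
\end{equation}
By Fubini's theorem we may take $u(p,\cdot)$ to be absolutely continuous for almost every $p$.

An interaction is determined by its inputs and the branch of its output. The set $\Gamma$ of all interactions therefore consists of $2J$ copies of $X^m$ for each $m\in\mathfrak M_F$. We give it the corresponding measure $\mathrm d\xi$, so that for $v\ge0$
\begin{equation}\label{fub}
C_\chi\int_\Gamma\prod_jv(p_j)\dd\xi=2J\,G\Bigl(\int_Xv\dd p\Bigr).
\end{equation}
Define
\begin{align*}
b(\xi,t)&=\Pi(p)\chi^{(m)}\bigl(\bk(p),\bk(p_1),\dots,\bk(p_m)\bigr)\bigl[u(p_1,t),\dots,u(p_m,t)\bigr],\\
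I(\xi,\tau)&=\int_0^\tau\ee^{\ii\phi(\xi)t/\varrho}\,b(\xi,t)\dd t,
\end{align*}
and note that $|b|\le C_\chi\prod_j|u(p_j)|$.

Expand each argument of $\hat F$ in \eqref{int} into its branches and apply $\Pi(p)$. This expresses $u(p,\tau)-h(p)$ as the integral of $I(\xi,\tau)$ over the interactions with output $p$, that is, as a sum over $m$ and the input branches of integrals in $\bk_1,\dots,\bk_{m-1}$. The substitution $(\bk,\bk_1,\dots,\bk_{m-1})\mapsto(\bk_1,\dots,\bk_m)$ preserves measure. Hence, for every bounded measurable weight $W\ge0$ on $X$,
\begin{equation}\label{weighted}
\int_XW|u(\tau)|\dd p\le\int_XW|h|\dd p+\int_\Gamma W(p)\,|I(\xi,\tau)|\dd\xi .
\end{equation}

\begin{lemma}[nonresonant interactions]\label{l:parts}
For $0\le\tau\le\tau_*$,
\[
\int_{|\phi|\ge c}|I(\xi,\tau)|\dd\xi\le C_0\varrho,\qquad
C_0=\frac{2J}{c}\bigl(2G(A)+\tau_*G'(A)A_1\bigr).
\]
\end{lemma}

\begin{proof}
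For almost every $\xi$ with $|\phi(\xi)|\ge c$, integration by parts in $t$ gives
\[
|I(\xi,\tau)|\le\frac\varrho c\Bigl(|b(\xi,0)|+|b(\xi,\tau)|+\int_0^\tau|\partial_tb(\xi,t)|\dd t\Bigr).
\]
By \eqref{A}, \eqref{fub} and the product rule, $\int_\Gamma|b|\dd\xi\le2JG(A)$ and $\int_\Gamma|\partial_tb|\dd\xi\le2JG'(A)A_1$. It remains to integrate in $\xi$.
\end{proof}

\section{Weighted estimate and wavepacket preservation}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{t:tail}]
Fix the constants
\[
B=2A+1+C_0,\qquad K=2JG'(A+1),\qquad\mu=\frac{\ee^{-K\tau_*}}{2B}\le\frac12 .
\]
Put $\eta=\varrho+\int_{D>\delta}|h|\dd p$, and define
\[
W(p)=\min\Bigl\{\ee^{\mu D(p)/\delta}-1,\ \frac\mu\eta\Bigr\},\qquad y(\tau)=\int_XW(p)|u(p,\tau)|\dd p .
\]
The function $y$ is continuous because $W$ is bounded. We claim that $y<1$ on $[0,\tau_*]$. To see this we estimate the right side of \eqref{weighted} in three parts.

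\emph{Initial data.} We have $W\le\ee^\mu-1\le2\mu$ where $D\le\delta$, and $W\le\mu/\eta$ everywhere. Hence $y(0)\le2A\mu+\mu$.

\emph{Interactions with $|\phi|\ge c$.} By Lemma~\ref{l:parts} they contribute at most $(\mu/\eta)C_0\varrho\le C_0\mu$.

\emph{Interactions with $|\phi|<c$.} For these,
\[
1+W(p)\le\prod_{j=1}^m\bigl(1+W(p_j)\bigr).
\]
Indeed, this is clear if some $W(p_j)$ has the maximal value $\mu/\eta$, and otherwise it follows from \eqref{sub}. Writing $a(t)=\int_X|u(t)|\dd p\le A$ and using \eqref{fub}, we obtain
\begin{align*}
\int_{|\phi|<c}W(p)|b(\xi,t)|\dd\xi
&\le C_\chi\int_\Gamma\Bigl[\prod_j\bigl(1+W(p_j)\bigr)-1\Bigr]\prod_j|u(p_j,t)|\dd\xi\\
&=2J\bigl[G(a(t)+y(t))-G(a(t))\bigr].
\end{align*}
The last expression is at most $Ky(t)$ if $y(t)\le1$.

Adding the three parts, we find that as long as $y\le1$ on $[0,\tau]$,
\[
y(\tau)\le B\mu+K\int_0^\tau y(t)\dd t .
\]
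Gronwall's inequality then gives $y(\tau)\le B\mu\ee^{K\tau_*}=1/2$. Since $y$ is continuous and $y(0)\le1/2$, it never reaches $1$. This proves the claim.

Consequently $\int_X(1+W)|u(\tau)|\dd p\le A+1$. On the set $D>r$ we have $1+W\ge\min\{\ee^{\mu r/\delta},\mu/\eta\}$. By \eqref{norms},
\[
\|(1-P_r)\hu(\tau)\|_{L^1}\le\int_{D>r}|u(\tau)|\dd p\le(A+1)\Bigl(\ee^{-\mu r/\delta}+\frac\eta\mu\Bigr).
\]
Finally, $\eta\le\varrho+\sqrt{2J}\,\|(1-P_\delta)\hh\|_{L^1}$, again by \eqref{norms}. This yields \eqref{tail} with $C_1=\sqrt{2J}\,(A+1)/\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:appr}]
Take $\delta=\beta^{1-\epsilon}$, which is less than $r_0$ for small $\beta$. The projection $1-P_\delta$ annihilates the main part of each $\hh_l$, so $\|(1-P_\delta)\hh\|_{L^1}\le C\beta^s$. Condition \eqref{radius} gives $\ee^{-\mu r/\delta}\le\beta^s$. Thus \eqref{tail} implies \eqref{appr} with $C_2=C_1(C+1)$.

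If $\epsilon<\epsilon'<1$, then $r=\beta^{1-\epsilon'}$ satisfies \eqref{radius} for small $\beta$. By \eqref{P}, $P_{l,r}\hu(\tau)$ then satisfies Definition~\ref{d:wp} with parameter $\epsilon'$ and $\hat D=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:pres}]
Existence, uniqueness and a bound $\|\hu\|_E\le R$ were obtained at the start of Section~\ref{s:int}. Only this bound is used below, so the argument also covers the longer intervals.

Let $r=\beta^{1-\epsilon'}$. Since $\varrho\le C\beta^s$, the remainder in \eqref{appr} is $O(\beta^s)$. Adding it to $P_{1,r}\hu(\tau)$ as a tail, we obtain the required decomposition of $\hu(\tau)$.

Let $\hu(\tau)=\sum_l\hv_l$ be any decomposition into wavepackets of regularity degree $s$ with the pairs $(n_l,\bk_{*l})$. For small $\beta$, the projection $P_{l,r_0/2}$ fixes the main part of $\hv_l$ and annihilates the main parts of the other summands. Hence $\hv_l=P_{l,r_0/2}\hu(\tau)+O(\beta^s)$, which proves uniqueness.
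\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:env}]
Put $\epsilon_0=s/a<\epsilon$. The $L^1$ norm of $\hh_{l,\zeta}$ over the set $|\bk-\zeta\bk_{*l}|>\beta^{1-\epsilon_0}$ is at most
\[
\int_{|\mathbf z|>\beta^{-\epsilon_0}}|\hat H_{l,\zeta}(\mathbf z)|\dd\mathbf z\le C\beta^{a\epsilon_0}=C\beta^s .
\]
So $\hh$ is a multi-wavepacket with parameter $\epsilon_0$. Apply the two theorems with $(\epsilon_0,\epsilon)$ in place of $(\epsilon,\epsilon')$.
\end{proof}

\begin{remark}[small data]
The factor $\ee^{-\ii\tau\bL/\varrho}$ is an isometry of $L^1$ and commutes with the cutoffs and band projections. All the statements therefore hold for $\hat{\mathbf U}$ as well as for $\hu$. If $\mathbf F$ is homogeneous of degree $m$, the substitution $\mathbf V(t)=\varrho^{1/(m-1)}\mathbf U(\varrho t)$ gives the small-data version \cite[Corollary 4]{BF} on $0\le t\le\tau_*/\varrho$, with the same proviso about $\epsilon$.
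\end{remark}

\begin{remark}[wavepacket interaction system]
The validity of the auxiliary system of \cite{BF} now follows from the preservation theorem. With cutoff radius $r$, the sum of its equations is $\hw=P_r\hh+P_r\mathcal F(\hw)$, and so
\[
\hu-\hw=(1-P_r)\hu+P_r\bigl(\mathcal F(\hu)-\mathcal F(\hw)\bigr).
\]
If $\|\hu\|_E,\|\hw\|_E\le R$, then \eqref{lip} and Gronwall's inequality give
\[
\|\hu-\hw\|_E\le\ee^{G'(R)\tau_*}\|(1-P_r)\hu\|_E .
\]
For $r$ as in \eqref{radius} the right side is $O(\varrho+\beta^s)$. This is the estimate of \cite[Theorem 37]{BF}, with the amended radius.
\end{remark}

\end{document}
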